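# Asymptotically optimal designs under correlated errors of arbitrary smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the design problem of Sacks and Ylvisaker on an interval for error processes whose spectral density varies regularly at infinity with an arbitrary index $-\alpha<-1$. Quantile designs are shown to be asymptotically optimal among all designs, and the sharp constant is determined. Such results were previously available only for $\alpha=2,4,6,\dots$. The proof rests on an exact result for the circle, which also shows that the rectangle rule is the best quadrature formula in the periodic Sobolev class $W_2^s$ for every real $s>1/2$. The examples include fractional Brownian motion and stationary errors with long-range dependence.

## 1. Introduction

Suppose that a single trajectory of the process

$$y(t)=\theta_1f_1(t)+\cdots+\theta_df_d(t)+\varepsilon(t),\qquad t\in[0,1],\tag{1.1}$$

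can be observed at $N$ points. The functions $f_j$ and the covariance of the error $\varepsilon$ are known, and the parameters $\theta_j$ are estimated by the best linear unbiased estimate (BLUE). Sacks and Ylvisaker (1966, 1968) asked how the points should be placed so that, as $N\to\infty$, the least information is lost relative to observing the whole trajectory. They showed that this amounts to choosing the best $N$ points for predicting weighted integrals $\int_0^1\psi(t)\varepsilon(t)\,dt$.

The answer is known when $\varepsilon$ behaves locally like $k$-fold integrated Brownian motion. Sacks and Ylvisaker (1966, 1970) proved for $k=0,1$ that the quantiles of the density proportional to $|\psi|^{2/(2k+3)}$ are asymptotically optimal. Eubank, Smith and Smith (1982) treated a restricted class of processes for every $k$, and Benhenni and Cambanis (1992) computed the error of quantile designs. Ritter (1996) established optimality among all designs for every integer $k$. In spectral terms, these processes have a density decaying like $|\omega|^{-\alpha}$ with $\alpha=2k+2$.

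Other exponents arise for fractional Brownian motion with Hurst index $H\neq1/2$ and for all but a discrete set of Matérn models. For such processes, Stein (1995), Istas and Laredo (1997) and Benhenni (1998) found the asymptotic error of quantile designs, which can then be minimized over the generating density. For arbitrary designs, lower bounds are available up to a constant factor; see Ritter (2000) and, for periodic kernels, Krieg and Vybíral (2023). To the best of our knowledge, it has remained open for every $\alpha\notin\{2,4,\dots\}$ whether some other design has a smaller asymptotic error. Recently Bandoni, Robert and Stoehr (2026) obtained the optimal rate for the analogous density in any dimension, and left open whether it minimizes the leading constant.

The difficulty is already present for periodic errors and $\psi\equiv1$. A competing design may contain clusters, and its optimal weights may be large and of either sign. The rectangle rule is known to beat all such competitors in Sobolev classes of integer order (Motornyi (1973), Zhensykbaev (1981)) and in classes generated by variation diminishing kernels (Nguyen Thi Thieu Hoa (1986)). These results rely on counting zeros, a method that does not apply directly to fractional derivatives.

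In this paper we settle the problem for all $\alpha>1$. If the spectral density $S$ is regularly varying with index $-\alpha$ and $0\ne\psi\in L^2[0,1]$, the smallest mean squared prediction error over all $N$-point designs is shown to be

$$(1+o(1))\;2\zeta(\alpha)\,S(N)\left(\int_0^1|\psi(t)|^{2/(\alpha+1)}\,dt\right)^{\alpha+1},\tag{1.2}$$

where $\zeta$ is the Riemann zeta function.

Our starting point is the idea of Dette, Leonenko, Pepelyshev and Zhigljavsky (2009), who extended the approach of Bickel and Herzberg (1979) to least squares under long-range dependence. They regard a quantile design locally as a lattice and normalize the sum of the correlations over this lattice. The limit is a homogeneous function $Q_\alpha$ of the local spacing, determined by the index of regular variation, and the design problem becomes a variational problem for a density. We apply this idea to the sum of the spectral density over the dual lattice, and prove that the resulting functional is a lower bound for every design. For this purpose we decompose the spectrum into Gaussian functions, as Cohn and Kumar (2007) did for point configurations with equal weights. Zeros can be counted for each Gaussian separately, and the optimal nodes and weights are the same for all of them.

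Section 2 states the assumptions and the design problem. Section 3 contains the exact result for the circle and the solution on an interval. In Section 4 we work out several examples, including the estimation of the drift of fractional Brownian motion.

## 2. Optimal designs for best linear unbiased estimation

We write $\hat g(\omega)=\int g(t)e^{-2\pi i\omega t}\,dt$, and similarly for measures. For an integer $q\ge0$, put

$$E_q(x)=e^{2\pi ix}-\sum_{0\le j<q}\frac{(2\pi ix)^j}{j!}.$$

The error process in (1.1) is centered, and its covariance $r$ is subject to two conditions.

**(C1)** For some $q\geq 0$,
$$r(t,u)=\int_{\mathbb R}E_q(\omega t)\overline{E_q(\omega u)}\,S(\omega)\,d\omega .$$
Here $S$ is even, positive and bounded away from zero on bounded sets, and $|\omega|^{2q}S(\omega)$ is locally integrable.

**(C2)** $S(\omega)=L(\omega)/\omega^{\alpha}$ for $\omega>0$, where $L$ is slowly varying at infinity and $\alpha>\max(1,2q-1)$.

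The case $q=0$ gives stationary processes. The case $q=1$ gives processes with stationary increments started at zero, and larger $q$ gives their repeated integrals. A pole of $S$ at the origin, and hence long-range dependence, is allowed.

Throughout, $m$ is a fixed integer with $m>\alpha/2$, so that $m\ge q$. For a finite signed measure $\nu$ on $[0,1]$ we have

$$V(\nu):=\operatorname{Var}\int\varepsilon\,d\nu=\int_{\mathbb R}|\tilde\nu(\omega)|^2S(\omega)\,d\omega,\qquad \tilde\nu(\omega)=\int E_q(\omega t)\,\nu(dt).\tag{2.1}$$

If $\nu$ annihilates the polynomials of degree less than $q$, then $|\tilde\nu|=|\hat\nu|$.

Let $g$ be a real function in the Sobolev space $H^m(\mathbb R)$ with compact support in $(0,1)$. Its derivatives vanish at $0$, so $g(t)=\int\hat g(\omega)E_q(\omega t)\,d\omega$. By the Cauchy–Schwarz inequality, every positive function $\lambda$ satisfies

$$\left(\int g\,d\nu\right)^2\le\int|\tilde\nu(\omega)|^2\lambda(\omega)\,d\omega\int\frac{|\hat g(\omega)|^2}{\lambda(\omega)}\,d\omega.\tag{2.2}$$

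An $N$-point design $\xi$ is a collection of points $t_1,\dots,t_N\in[0,1]$, with repetitions allowed. Its empirical measure is $N^{-1}\sum_i\delta_{t_i}$. For $\psi\in L^2[0,1]$, the best linear predictor of $\int\psi\varepsilon\,dt$ has mean squared error

$$e^2(\psi,\xi)=\min_{w\in\mathbb R^N}V\Big(\psi\,dt-\sum_iw_i\delta_{t_i}\Big).$$

For the regression functions we make the assumption of Sacks and Ylvisaker, with continuity relaxed to square integrability.

**(C3)** $f_j(t)=\int_0^1r(t,u)\varphi_j(u)\,du$, where $\varphi_1,\dots,\varphi_d\in L^2[0,1]$ are linearly independent.

Put $\varphi=(\varphi_1,\dots,\varphi_d)^T$, and let $M$ be the covariance matrix of $Y=\int\varphi\varepsilon\,dt$. It is positive definite by (2.2). The information matrix of $\xi$ is $M(\xi)=X^T\Sigma^-X$, where $X=(f_j(t_i))$ and $\Sigma=(r(t_i,t_j))$. When it is non-singular, its inverse is the covariance matrix of the BLUE. Since $f_j(t)=\operatorname{Cov}(Y_j,\varepsilon(t))$, the matrix $M(\xi)$ is the covariance matrix of the projection of $Y$ onto the span of the $\varepsilon(t_i)$. Consequently,

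$$c^T\big(M-M(\xi)\big)c=e^2(c^T\varphi,\xi),\qquad c\in\mathbb R^d.\tag{2.3}$$

A criterion is a convex function $\Phi$ on the non-negative definite matrices, with values in $(-\infty,\infty]$. We require that $\Phi$ be differentiable at $M$ and that $B=-\nabla\Phi(M)$ be non-negative definite and non-zero. The D-, A- and $c$-criteria correspond to $B=M^{-1}$, $M^{-2}$ and $M^{-1}cc^TM^{-1}$. Define

$$\Delta(\xi)=\Phi(M(\xi))-\Phi(M),\qquad \Delta_N=\inf\{\Delta(\xi):\xi\text{ is an $N$-point design}\}.$$

A sequence of $N$-point designs $\xi_N$ is *asymptotically optimal* if $\Delta(\xi_N)/\Delta_N\to1$. The prediction problem is the special case $d=1$, $\Phi(x)=-x$.

Finally, let $p$ be a probability density on $[0,1]$ with distribution function $P$ and quantile function $a=P^{-1}$. The *regular sequence* generated by $p$ consists of the designs with points

$$t_i=a\big(i/(N-1)\big),\qquad i=0,\dots,N-1.$$

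For regular sequences, but not for their competitors, we assume the following.

**(C4)** There is a constant $C_0$ such that $1/C_0\le p\le C_0$.

## 3. Main results

Put $S_N(u)=S(Nu)/S(N)$, and fix $\eta>0$ with $1<\alpha-\eta$ and $\alpha+\eta<2m$. We use two standard properties of regular variation (Bingham, Goldie and Teugels (1987), Theorems 1.5.2 and 1.5.6). First, $S_N(u)\to|u|^{-\alpha}$ uniformly on compact subsets of $\mathbb R\setminus\{0\}$. Second, there is $\omega_0$ such that for $N\ge\omega_0$ and $|Nu|\ge\omega_0$,

$$\tfrac12\min\big(|u|^{-\alpha-\eta},|u|^{-\alpha+\eta}\big)\le S_N(u)\le2\max\big(|u|^{-\alpha-\eta},|u|^{-\alpha+\eta}\big).\tag{3.1}$$

In particular, $S(N)\to0$, $N^{2m}S(N)\to\infty$, and $1/S$ grows at most polynomially. Below, $C$ denotes a constant that does not depend on $N$ and may change from line to line.

A lattice with spacing $h/N$ cannot distinguish the frequencies $jN/h$ from the frequency zero. This suggests the function

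$$Q_\alpha(h)=\lim_{N\to\infty}\frac1{S(N)}\sum_{j\ne0}S(jN/h),\tag{3.2}$$

which is the spectral counterpart of the normalized sum in Dette *et al.* (2009).

**Lemma 1.** *Assume (C1) and (C2).*

(a) *The limit (3.2) exists and equals $Q_\alpha(h)=2\zeta(\alpha)h^\alpha$.*

(b) *Suppose that $0\le\Lambda(u)\le|u|^{-\alpha}$ and $\Lambda(u)\le C_1\min(1,u^{-2m})$. Then for each $\delta\in(0,1)$ and all large $N$, we have $S_N\ge(1-\delta)\Lambda$ on $\mathbb R$.*

**Proof.** Part (a) follows from (3.1) and dominated convergence.

For (b), choose $U>1$ so large that the left side of (3.1) exceeds $C_1\min(1,u^{-2m})$ whenever $|u|\ge U$ or $|u|\le1/U$. This settles these two ranges, provided $|u|\ge\omega_0/N$. For $1/U\le|u|\le U$, use uniform convergence. For $|u|<\omega_0/N$, we have $S_N(u)\ge\inf_{|\omega|\le\omega_0}S(\omega)/S(N)$, which tends to infinity. $\square$

We next show that no design improves on a lattice in the periodic case. On $\mathbb T=\mathbb R/\mathbb Z$, consider the heat kernel

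$$K_\tau(x)=\sum_{k\in\mathbb Z}e^{-\tau k^2}e^{2\pi ikx},\qquad\tau>0.$$

The following property goes back to Sturm (1836); see also Mairhuber, Schoenberg and Williamson (1959). We include a proof of the form that we need.

**Lemma 2.** *Let $\nu\ne0$ be a finite signed measure on $\mathbb T$ whose positive part is concentrated on at most $n$ points. Then $K_\tau*\nu$ has at most $2n$ zeros, counted with multiplicity.*

**Proof.** Let $\mathcal S(v)$ be the number of sign changes of $v$ around the circle. It is lower semicontinuous under pointwise convergence.

For real $b\neq0$, the mean value theorem applied to $e^{x/b}v(x)$ gives $\mathcal S(v+bv')\ge\mathcal S(v)$. Hence the Fourier multipliers $(1+2\pi ibk)^{-1}$ do not increase $\mathcal S$ on continuous functions. The same is then true of their products $(1+\tau k^2/l)^{-l}$ and, as $l\to\infty$, of $e^{-\tau k^2}$. The measure $\nu$ is a weak limit of continuous functions that are non-negative on at most $n$ short arcs and non-positive elsewhere. Therefore $v_\sigma=K_\sigma*\nu$ satisfies $\mathcal S(v_\sigma)\le2n$ for every $\sigma>0$.

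The function $v_\sigma(x)$ is jointly analytic and satisfies $4\pi^2\partial_\sigma v=\partial_x^2v$, and $v_\tau\not\equiv0$. If $v_\tau$ has a zero of order $l$ at $x_0$, Taylor's formula gives

$$\lim_{\delta\to0}\delta^{-l}v_{\tau-4\pi^2\delta^2}(x_0+\delta z)=v_\tau^{(l)}(x_0)\sum_{2j\le l}\frac{(-1)^jz^{l-2j}}{j!\,(l-2j)!}=\frac{v_\tau^{(l)}(x_0)}{l!}\,\mathrm H_l(z/2).$$

The Hermite polynomial $\mathrm H_l$ has $l$ simple real zeros. Thus, for small $\delta$, the function $v_{\tau-4\pi^2\delta^2}$ changes sign at least $l$ times near $x_0$. Summing over the zeros of $v_\tau$ proves the lemma. $\square$

The inequality in the next lemma is an instance of the optimality of the rectangle rule for variation diminishing kernels (Nguyen Thi Thieu Hoa (1986)). We give a short direct proof, which also identifies the case of equality. A measure is called *equidistant* if it is the uniform probability distribution on a translate of $\{0,1/n,\dots,(n-1)/n\}$ for some $n$.

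**Lemma 3.** *Let $\mu=\sum_{i=1}^nw_i\delta_{x_i}$, where $x_i\in\mathbb T$, $w_i\in\mathbb R$ and $\sum_iw_i=1$. Then*

$$\mathcal E(\mu):=\sum_{k\in\mathbb Z}e^{-\tau k^2}|\hat\mu(k)|^2\ge\sum_{j\in\mathbb Z}e^{-\tau j^2n^2},$$

*with equality if and only if $\mu$ is equidistant with $n$ atoms.*

**Proof.** For $\gamma\ge0$, consider $\mathcal E(\mu)+2\gamma\sum_i|w_i|$ as a function of the nodes and weights, subject to $\sum_iw_i=1$. We claim that every minimizer is equidistant.

Write a minimizer $\mu$ with $n'\le n$ distinct atoms and non-zero weights; merging coincident nodes does not increase the objective. Put $v=K_\tau*\mu$. Since $\mathcal E(\mu)=\sum_{i,j}w_iw_jK_\tau(x_i-x_j)$, differentiation with respect to the nodes and weights gives a constant $c$ such that

$$v'(x_i)=0,\qquad v(x_i)=\begin{cases}c,&w_i>0,\\ c+2\gamma,&w_i<0.\end{cases}$$

Hence $c\ge\sum_iw_iv(x_i)=\mathcal E(\mu)>1=\int_{\mathbb T}v\,dx$.

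Let $n_+$ be the number of positive weights. By Lemma 2, the function $v-c=K_\tau*(\mu-c\,dx)$ has at most $2n_+$ zeros. It vanishes at least to second order at each of the $n_+$ positive atoms. These zeros are therefore exactly double, and there are no others. As the mean of $v-c$ is negative, $v<c$ at all other points. In particular, $\mu$ has no negative atom.

If $n'=1$, the claim holds. Otherwise, list the atoms in cyclic order, let $h$ be the smallest gap $x_{i+1}-x_i$, and let $\mu_h$ be the translate of $\mu$ by $h$. Suppose that $\mu_h\ne\mu$, and put

$$z(x)=v(x)-v(x-h)=K_\tau*(\mu-\mu_h)(x).$$

If $x_{i+1}-x_i=h$, then $z$ vanishes at least to second order at $x_{i+1}$. If $x_{i+1}-x_i>h$, then $z(x_i+h)<0<z(x_{i+1})$. So if $l$ gaps have length $h$, the function $z$ has $l$ multiple zeros and at least $2(n'-l)$ sign changes. A multiple zero at which $z$ changes sign has order at least three. It follows that $z$ has at least $2n'$ zeros, counted with multiplicity.

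On the other hand, $\mu$ and $\mu_h$ share a support point, so $\mu-\mu_h$ has at most $2n'-1$ atoms. Either this measure or its negative has at most $n'-1$ positive atoms, and Lemma 2 allows at most $2n'-2$ zeros. This contradiction shows that $\mu_h=\mu$. Thus all gaps and all weights are equal, and the claim is proved.

For $\gamma>0$ a minimizer exists, because the sublevel sets are compact. Hence every admissible $\mu$ satisfies

$$\mathcal E(\mu)+2\gamma\sum_i|w_i|\ge\min_{n'\le n}\sum_je^{-\tau j^2n'^2}=\sum_je^{-\tau j^2n^2}.$$

Letting $\gamma\to0$ gives the inequality. If equality holds, then $\mu$ is a minimizer for $\gamma=0$. It is therefore equidistant, and necessarily $n'=n$. The converse is immediate. $\square$

**Theorem 1.** *Let $\lambda(x)=\int_{(0,\infty)}e^{-\tau x^2}\rho(d\tau)$ for a non-zero positive measure $\rho$, and assume that $\sum_{k\ge1}\lambda(k)<\infty$. Then all $x_1,\dots,x_n\in\mathbb T$ and all real $w_1,\dots,w_n$ satisfy*

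$$\sum_{k\ne0}\lambda(k)\Big|\sum_{i=1}^nw_ie^{2\pi ikx_i}\Big|^2\ge\Big(\sum_{i=1}^nw_i\Big)^2\sum_{j\ne0}\lambda(jn).$$

*If $\sum_iw_i=1$, equality holds exactly when the points are equally spaced and every $w_i$ equals $1/n$.*

**Proof.** By homogeneity we may assume that $\sum_iw_i=1$. Subtract $1$ from both sides of the inequality in Lemma 3 and integrate with respect to $\rho$. Equality forces equality in Lemma 3 for some $\tau$. $\square$

We now return to the interval and derive a lower bound for arbitrary designs. We use the conventions $Q_\alpha(1/0)=\infty$ and $0\cdot\infty=0$.

**Lemma 4.** *Assume (C1) and (C2), and let $\psi\in L^2[0,1]$. Let $\xi_N$ be $N$-point designs, where $N$ runs through an infinite set of integers. Suppose that their empirical measures converge weakly to a measure $\xi_\infty$ whose absolutely continuous part has density $p$. Then*

$$\liminf_{N\to\infty}\frac{e^2(\psi,\xi_N)}{S(N)}\ge\int_0^1\psi^2(t)\,Q_\alpha\big(1/p(t)\big)\,dt.\tag{3.3}$$

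**Proof.** Passing to a subsequence, we may assume that the lower limit is a finite limit. Let $\nu_N=\psi\,dt-\sum_iw_i\delta_{t_i}$ attain $e^2(\psi,\xi_N)$. Then $V(\nu_N)\to0$, and (2.2) with $\lambda=S$ gives

$$\int\chi\,d\nu_N\to0\qquad\text{for every }\chi\in C_c^\infty(0,1).\tag{3.4}$$

For $\kappa>0$, define

$$\lambda_\kappa(u)=(\kappa^2+u^2)^{-m},\qquad A_\kappa(x)=\sum_{j\ne0}\lambda_\kappa(jx),\qquad V_{N,\kappa}=\int|\tilde\nu_N(\omega)|^2\lambda_\kappa(\omega/N)\,d\omega.$$

The main step is to prove that

$$\liminf_{N\to\infty}V_{N,\kappa}\ge\int_0^1\psi^2A_\kappa(p)\,dt.\tag{3.5}$$

For an interval $J$, put

$$\|g\|_{N,J}^2=\sum_{l=0}^m\binom ml\kappa^{2(m-l)}(2\pi N)^{-2l}\int_J\big(g^{(l)}\big)^2\,dt.$$

By (2.2) and Plancherel's theorem, every real $g\in H^m(\mathbb R)$ with compact support in $(0,1)$ satisfies

$$V_{N,\kappa}\ge2\int g\,d\nu_N-\|g\|^2_{N,(0,1)}.\tag{3.6}$$

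We construct $g$ by applying Theorem 1 on small intervals. Fix $\delta>0$ and divide $[0,1]$ into open dyadic intervals $J$ of a common length $\ell$. Let $\psi_J$ be the mean of $\psi$ over $J$, and put

$$p_J=\delta+\xi_\infty(\bar J)/\ell,\qquad A_J=A_\kappa(p_J)\le A_\kappa(\delta).$$

Let $s_1,\dots,s_n$ be the distinct design points in $J$; if there are none, take one arbitrary point of $J$. Weak convergence implies that $1\le n\le N\ell p_J$ for large $N$. Define

$$G(t)=\sum_{k\ne0}\lambda_\kappa\Big(\frac k{N\ell}\Big)e^{2\pi ikt/\ell},\qquad\mathbf G=\big(G(s_i-s_j)\big)_{i,j=1}^n.$$

The matrix $\mathbf G$ is positive definite, since a non-zero discrete measure has a non-zero Fourier coefficient with $k\ne0$. The function $\lambda_\kappa$ is a mixture of Gaussians, because

$$\lambda_\kappa(u)=\frac1{(m-1)!}\int_0^\infty\tau^{m-1}e^{-\tau\kappa^2}e^{-\tau u^2}\,d\tau.$$

Theorem 1 on the circle $\mathbb R/\ell\mathbb Z$ and the monotonicity of $A_\kappa$ therefore give $v^T\mathbf Gv\ge A_J(\sum_iv_i)^2$ for all $v\in\mathbb R^n$. Take $v=\mathbf G^{-1}(1,\dots,1)^T$. Then $v^T\mathbf Gv=\sum_iv_i$, so $v^T\mathbf Gv\le1/A_J$. The function $g_J(t)=-A_J\sum_iv_iG(t-s_i)$ satisfies

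$$g_J(s_i)=-A_J,\qquad\int_Jg_J\,dt=0,\qquad\|g_J\|_{N,J}^2=\ell A_J^2\,v^T\mathbf Gv\le\ell A_J,\tag{3.7}$$

where the norm is computed by Parseval's identity. In particular, $\|g_J\|_{L^2(J)}\le C_2\sqrt\ell$ with $C_2^2=\kappa^{-2m}A_\kappa(\delta)$.

Choose $\chi_J\in C_c^\infty(J)$ with $0\le\chi_J\le1$, independently of $N$, and set $g=\sum_J\psi_J\chi_Jg_J$. By (3.7), the functions $N^{-l}g_J^{(l)}$, $l\le m$, are bounded in $L^2(J)$. Leibniz's rule then shows that $N^{-l}(\chi_Jg_J)^{(l)}$ differs from $\chi_JN^{-l}g_J^{(l)}$ by $O(1/N)$ in $L^2(J)$. Hence

$$\|g\|_{N,(0,1)}^2\le\sum_J\ell\,\psi_J^2A_J+o(1).$$

The function $\chi_J(g_J+A_J)$ vanishes at all design points. Using (3.4) and (3.7), we obtain

$$\begin{aligned}\int\chi_Jg_J\,d\nu_N&=\int\chi_J(g_J+A_J)\psi\,dt-A_J\int\chi_J\,d\nu_N\\&=A_J\int\chi_J\psi\,dt+\int_J(\chi_J\psi-\psi_J)g_J\,dt+o(1).\end{aligned}$$

The last integral is at most $C_2\sqrt\ell\,\|\chi_J\psi-\psi_J\|_{L^2(J)}$ in absolute value. Insert these estimates into (3.6), let $N\to\infty$, and then let each $\chi_J$ increase to the indicator of $J$. If $\bar\psi$ and $\bar p$ denote the step functions with values $\psi_J$ and $p_J$, the result is

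$$\liminf_{N\to\infty}V_{N,\kappa}\ge\int_0^1\bar\psi^2A_\kappa(\bar p)\,dt-2C_2\|\psi\|_2\|\psi-\bar\psi\|_2.$$

As $\ell\to0$, we have $\bar\psi\to\psi$ in $L^2$. Also $\bar p\to p+\delta$ almost everywhere, by the differentiation theorem for measures. Since $A_\kappa$ is bounded and continuous on $[\delta,\infty)$, the right side tends to $\int\psi^2A_\kappa(p+\delta)\,dt$. Monotone convergence as $\delta\to0$ proves (3.5).

It remains to combine the values of $\kappa$. As $0<\alpha<2m$, scaling gives a constant $c>0$ with

$$|u|^{-\alpha}=c\int_0^\infty\lambda_\kappa(u)\,\kappa^{2m-\alpha-1}\,d\kappa.\tag{3.8}$$

Restricting this integral to $[\kappa_0,\kappa_1]\subset(0,\infty)$ produces a function $\Lambda$ to which Lemma 1(b) applies. By (2.1), for every $\delta\in(0,1)$ and all large $N$,

$$\frac{V(\nu_N)}{S(N)}\ge(1-\delta)\,c\int_{\kappa_0}^{\kappa_1}V_{N,\kappa}\,\kappa^{2m-\alpha-1}\,d\kappa.$$

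Apply Fatou's lemma and (3.5), and let $\delta\to0$, $\kappa_0\to0$ and $\kappa_1\to\infty$. By (3.8), the bound becomes $\int\psi^2\sum_{j\ne0}|jp|^{-\alpha}\,dt$, which is the right side of (3.3). $\square$

Regular sequences attain this bound. For smooth densities and weights, formulas of this type are due to Benhenni and Cambanis (1992), Stein (1995) and the other authors cited in Section 1. The following version needs no smoothness of $p$ or $\psi$.

**Lemma 5.** *Assume (C1), (C2) and (C4), and let $\psi\in L^2[0,1]$. The regular sequence generated by $p$ satisfies*

$$\lim_{N\to\infty}\frac{e^2(\psi,\xi_N)}{S(N)}=\int_0^1\psi^2(t)\,Q_\alpha\big(1/p(t)\big)\,dt.$$

**Proof.** In view of Lemma 4, it suffices to exhibit a predictor with this asymptotic error. Let $N>m$. On $[t_i,t_{i+1})$, let $I_Ng$ be the polynomial of degree less than $m$ that interpolates $g$ at $t_i,\dots,t_{i+m-1}$. Near the right endpoint, use the last $m$ design points instead. Define $\nu_N=\psi\,dt-\sum_iw_i\delta_{t_i}$ by

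$$\int g\,d\nu_N=\int_0^1\psi\,(g-I_Ng)\,dt.$$

This measure annihilates the polynomials of degree less than $m$. Therefore

$$\frac{V(\nu_N)}{S(N)}=\int S_N\,d\sigma_N,\qquad\text{where }\sigma_N(du)=N|\hat\nu_N(Nu)|^2\,du.$$

We first bound $\sigma_N$. By (C4), all gaps are comparable to $1/N$, so the fundamental Lagrange polynomials are uniformly bounded on the cells where they are used. Taylor's formula on each cell gives

$$|\hat\nu_N(\omega)|\le C\|\psi\|_2\,|\omega/N|^m,\qquad\|g-I_Ng\|_{L^2[0,1]}\le CN^{-m}\|g^{(m)}\|_2.\tag{3.9}$$

We also have

$$\|I_Ng\|^2_{L^2[0,1]}\le\frac CN\sum_i|g(t_i)|^2\le C\big(\|g\|_2^2+N^{-1}\|g\|_2\|g'\|_2\big).$$

If $\hat g$ is supported in $[-NU,NU]$, then $\|g^{(l)}\|_2\le(2\pi NU)^l\|g\|_2$. For such $g$ we obtain $|\int g\,d\nu_N|^2\le C\|\psi\|_2^2\min(U^{2m},1+U)\|g\|_2^2$. By duality,

$$\sigma_N([-U,U])\le C\|\psi\|_2^2\min(U^{2m},U),\qquad U>0.\tag{3.10}$$

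Integration by parts then gives

$$\int e^{-\tau u^2}\,d\sigma_N\le C\|\psi\|_2^2\min(\tau^{-m},\tau^{-1/2}).\tag{3.11}$$

Next we show that, for each $\tau>0$,

$$\int e^{-\tau u^2}\,d\sigma_N\longrightarrow\int_0^1\psi^2(t)\sum_{j\ne0}e^{-\tau j^2p^2(t)}\,dt.\tag{3.12}$$

Both sides are squared seminorms of $\psi$, bounded by $C\|\psi\|_2^2$ uniformly in $N$. We may thus assume that $\psi$ is continuous, in which case $|w_i|\le C/N$.

Let $\phi$ be the normal density with $\hat\phi(u)=e^{-\tau u^2/2}$. The left side of (3.12) equals $\int F_N^2\,dt$, where

$$F_N(t)=\int N\phi\big(N(t-x)\big)\,\nu_N(dx).$$

The functions $F_N$ are uniformly bounded. By the Gaussian decay of $\phi$, the integral of $F_N^2$ outside $[0,1]$ tends to zero.

Fix $t\in(0,1)$ with $P'(t)=p(t)$; this holds almost everywhere. Write $(N-1)P(t)=i_N+s_N$ with $i_N$ an integer and $0\le s_N<1$. Since $a'(P(t))=1/p(t)$, each fixed integer $l$ satisfies

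$$N(t_{i_N+l}-t)=\frac{l-s_N}{p(t)}+o(1).$$

Let $\ell_0,\dots,\ell_{m-1}$ be the fundamental polynomials for the nodes $0,\dots,m-1$. The point $t_{i_N+l}$ is used on $m$ cells, once in each position. Hence

$$Nw_{i_N+l}\longrightarrow\frac{\psi(t)}{p(t)}\sum_{k=0}^{m-1}\int_0^1\ell_k(x)\,dx=\frac{\psi(t)}{p(t)}.$$

The points with $|l|>l_0$ contribute to $F_N(t)$ an amount that tends to zero as $l_0\to\infty$, uniformly in $N$. Poisson's summation formula now yields

$$\begin{aligned}F_N(t)&=\psi(t)\Big\{1-\frac1{p(t)}\sum_{l\in\mathbb Z}\phi\Big(\frac{l-s_N}{p(t)}\Big)\Big\}+o(1)\\&=-\psi(t)\sum_{j\ne0}e^{-\tau j^2p^2(t)/2}\,e^{2\pi ij(N-1)P(t)}+o(1).\end{aligned}$$

Take the squared modulus and integrate, using bounded convergence. The series converges uniformly, and the cross terms vanish in the limit by the substitution $x=P(t)$ and the Riemann–Lebesgue lemma. This proves (3.12).

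Now use the identity $\Gamma(\alpha/2)|u|^{-\alpha}=\int_0^\infty\tau^{\alpha/2-1}e^{-\tau u^2}\,d\tau$. Since $1<\alpha<2m$, the bound (3.11) permits dominated convergence in $\tau$, and we get

$$\int|u|^{-\alpha}\,d\sigma_N\le C\|\psi\|_2^2,\qquad\int|u|^{-\alpha}\,d\sigma_N\longrightarrow\int_0^1\psi^2Q_\alpha(1/p)\,dt.\tag{3.13}$$

Finally, we replace $|u|^{-\alpha}$ by $S_N(u)$. On $1/U\le|u|\le U$, the integral of their difference tends to zero by uniform convergence and (3.10). Outside this set, (3.1), (3.10) and summation over dyadic shells bound the integral of $|u|^{-\alpha}$, and that of $S_N$ over $|u|\ge\omega_0/N$, by

$$C\big(U^{1-\alpha+\eta}+U^{\alpha+\eta-2m}\big).$$

This tends to zero as $U\to\infty$. For the remaining range, (3.9) and (C1) give

$$\int_{|u|<\omega_0/N}S_N\,d\sigma_N\le\frac C{N^{2m}S(N)}\int_{|\omega|<\omega_0}\omega^{2m}S(\omega)\,d\omega\longrightarrow0.$$

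The lemma follows. $\square$

To state the solution of the design problem, put

$$b(t)=\varphi^T(t)B\varphi(t),\qquad\mathcal K=\Big(\int_0^1b^{1/(\alpha+1)}\,dt\Big)^{\alpha+1},\qquad p^*(t)=\Big(\frac{b(t)}{\mathcal K}\Big)^{1/(\alpha+1)}.$$

Here $\mathcal K>0$, because $B\ne0$ and the $\varphi_j$ are linearly independent. For $0<\delta<1$, let $p_\delta$ be the probability density proportional to $\max\{\delta,\min(p^*,1/\delta)\}$.

**Theorem 2.** *Assume (C1)–(C3).*

(a) *The minimal loss over all $N$-point designs satisfies*
$$\lim_{N\to\infty}\Delta_N/S(N)=2\zeta(\alpha)\,\mathcal K.$$

(b) *If $p^*$ satisfies (C4), the regular sequence generated by $p^*$ is asymptotically optimal. In general, there are $\delta_N\to0$ such that the $N$-point designs generated by $p_{\delta_N}$ are asymptotically optimal.*

(c) *The empirical measures of every asymptotically optimal sequence converge weakly to the distribution with density $p^*$.*

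**Proof.** Write $B=\sum_kc_kc_k^T$. Convexity of $\Phi$ and (2.3) give

$$\Delta(\xi)\ge\operatorname{tr}B\big(M-M(\xi)\big)=\sum_ke^2(c_k^T\varphi,\xi).$$

Take any sequence of designs. Each of its subsequences has a further subsequence along which the empirical measures converge. Let $p$ be the density of the absolutely continuous part of the limit. Along this subsequence, Lemma 4 and Hölder's inequality yield

$$\liminf\frac{\Delta(\xi_N)}{S(N)}\ge2\zeta(\alpha)\int_0^1b\,p^{-\alpha}\,dt\ge2\zeta(\alpha)\,\mathcal K,\tag{3.14}$$

because $\int p\le1$. Equality in the last step requires $p=p^*$ almost everywhere, and then the limit has no singular part.

For a regular sequence whose density satisfies (C4), Lemma 5 and polarization in (2.3) show that

$$\frac{M-M(\xi_N)}{S(N)}\longrightarrow\int_0^1\varphi(t)\varphi^T(t)\,Q_\alpha\big(1/p(t)\big)\,dt.$$

As $\Phi$ is differentiable at $M$, we obtain $\Delta(\xi_N)/S(N)\to2\zeta(\alpha)\int b\,p^{-\alpha}\,dt$. If $p^*$ satisfies (C4), the choice $p=p^*$ gives the limit $2\zeta(\alpha)\mathcal K$.

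In general, the normalizing constant $z_\delta$ of $p_\delta$ tends to $1$ as $\delta\to0$. Splitting the integral according to whether $p^*\le1/\delta$, we find

$$\int_0^1b\,p_\delta^{-\alpha}\,dt\le z_\delta^\alpha\Big(\mathcal K+\delta^\alpha\int_0^1b\,dt\Big)\longrightarrow\mathcal K.$$

A diagonal argument and (3.14) prove (a) and (b). Part (c) follows from (a) and the case of equality in (3.14). $\square$

Formula (1.2) is the case $d=1$, $\Phi(x)=-x$. For $S(\omega)\sim(2\pi\omega)^{-2k-2}$, the factor $2\zeta(\alpha)S(N)$ is asymptotic to $|B_{2k+2}|N^{-2k-2}/(2k+2)!$, where $B_{2k+2}$ is a Bernoulli number. This is the classical constant.

For given $b$, the optimal density depends on the spectrum only through $\alpha$. The slowly varying factor enters only the normalization $S(N)$, and the low frequencies play no role. Moreover, the predictor in the proof of Lemma 5 uses no information about the covariance beyond an upper bound on $\alpha$.

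## 4. Examples

### 4.1. Weighted integrals of fractional Brownian motion

Let $\varepsilon$ be fractional Brownian motion with $\operatorname{Var}\varepsilon(t)=t^{2H}$, $0<H<1$. Conditions (C1) and (C2) hold with $q=1$, $\alpha=2H+1$ and

$$S(\omega)=c_H|\omega|^{-2H-1},\qquad c_H=\frac{\Gamma(2H+1)\sin\pi H}{(2\pi)^{2H+1}}.$$

The functional equation of the zeta function gives $2\zeta(2H+1)c_H=-\zeta(-2H)$. By Theorem 2,

$$\lim_{N\to\infty}N^{2H+1}\inf_\xi e^2(\psi,\xi)=-\zeta(-2H)\Big(\int_0^1|\psi|^{1/(H+1)}\,dt\Big)^{2H+2},\tag{4.1}$$

where the infimum is over all $N$-point designs. For $H=1/2$ the first factor is $1/12$. The $k$-fold integral of $\varepsilon$ is covered as well, with $q=k+1$ and $\alpha=2H+2k+1$.

As an illustration, consider the Langevin equation $dZ=-\beta Z\,dt+d\varepsilon$ with $Z(0)=0$ and $\beta>0$. Neuenkirch (2008) studied the approximation of $Z(1)$ from equally spaced values of $\varepsilon$, for this and for nonlinear equations. We have

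$$Z(1)=\varepsilon(1)-\beta\int_0^1e^{-\beta(1-t)}\varepsilon(t)\,dt,$$

and adding the point $1$ to a design does not affect the asymptotics. Hence the regular sequence with density proportional to $e^{\beta t/(H+1)}$ is asymptotically optimal among all grids. The limiting ratio of the minimal mean squared error to that of the uniform grid is

$$\operatorname{eff}_{\mathrm{uni}}=\frac{2\beta}{1-e^{-2\beta}}\left(\frac{1-e^{-\beta/(H+1)}}{\beta/(H+1)}\right)^{2H+2}.$$

Table 1 shows that the uniform grid loses little for weak mean reversion, but is inefficient when $\beta$ is large.

**Table 1.** Asymptotic efficiency of the uniform grid for the Langevin equation

| $H$ | $\beta=1$ | $\beta=2$ | $\beta=5$ |
|---|---|---|---|
| 0.25 | 0.91 | 0.72 | 0.30 |
| 0.50 | 0.90 | 0.69 | 0.24 |
| 0.75 | 0.89 | 0.67 | 0.21 |

### 4.2. Estimation of a linear drift

Let $y(t)=\theta t+\varepsilon(t)$, where $\varepsilon$ is fractional Brownian motion with $H\ne1/2$. Put

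$$w(t)=\frac{\{t(1-t)\}^{1/2-H}}{2H\,\Gamma(3/2-H)\,\Gamma(H+1/2)},\qquad Y=\int_0^1w\,d\varepsilon.$$

It is known that $\operatorname{Cov}(Y,\varepsilon(t))=t$ for $t\in[0,1]$; see Norros, Valkeila and Virtamo (1999). As in Section 2, the information loss $M-M(\xi)$, with $M=\operatorname{Var}Y$, is the squared distance $e^2(Y,\xi)$ from $Y$ to the span of the observed errors.

The relevant weight is $\psi=-w'$. It is not square integrable, so (C3) fails. Nevertheless, the optimal limiting design has the same form.

**Theorem 3.** *In this model, $N^{2H+1}\inf_\xi\{M-M(\xi)\}$ converges to the right side of (4.1) with $\psi=-w'$. The empirical measures of every sequence of designs attaining this limit converge weakly to the distribution with density*

$$p^*(t)\propto|1-2t|^{1/(H+1)}\,\{t(1-t)\}^{-(2H+1)/(2H+2)}.$$

**Proof.** For $0<h<1/2$, let $\psi_h=\psi\,1_{[h,1-h]}$. Integration by parts gives

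$$Y-\int_0^1\psi_h\varepsilon\,dt=w(h)\varepsilon(1)+\int_0^h\psi\varepsilon\,dt+\int_{1-h}^1\psi\,\{\varepsilon-\varepsilon(1)\}\,dt.\tag{4.2}$$

The integrals converge in mean square, since $|\psi(t)|\le Ct^{-H-1/2}$ for $t\le1/2$, and symmetrically near $1$.

We claim that for every $n\ge1$ there is a design $\xi'\subset[0,h]\cup[1-h,1]$ with at most $C_3n$ points that predicts (4.2) with root mean squared error at most $Ch^{1/2}n^{-\alpha/2}$. The constants do not depend on $h$ or $n$, and we take $C_3$ to be an integer.

To see this, place $n_k=m+\lceil n2^{-k/4}\rceil$ equally spaced points, including the endpoints, in $J_k=[2^{-k-1}h,2^{-k}h]$ for $0\le k<\sqrt n$. By the first bound in (3.13), self-similarity and stationarity of increments, these points predict $\int_{J_k}\psi\varepsilon\,dt$ with root mean squared error at most

$$C|J_k|^{1+H}\sup_{J_k}|\psi|\;n_k^{-\alpha/2}\le Ch^{1/2}n^{-\alpha/2}\,2^{-k/2+k\alpha/8}.$$

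Since $\alpha<3$, these bounds are summable in $k$. The integral over the rest of $[0,h]$ has standard deviation at most $Ch^{1/2}2^{-\sqrt n/2}\le Ch^{1/2}n^{-\alpha/2}$. The right endpoint is treated in the same way, because $\varepsilon(1-t)-\varepsilon(1)$ is again a fractional Brownian motion. This proves the claim. Consequently, every design $\xi$ satisfies

$$\big|e(Y,\xi\cup\xi')-e(\psi_h,\xi\cup\xi')\big|\le Ch^{1/2}n^{-\alpha/2}.\tag{4.3}$$

For the upper bound, take $n=\lfloor\delta N\rfloor$ with $\delta$ small, and use the remaining $N-C_3n$ points for an asymptotically optimal design for $\psi_h$. Apply (4.1) and (4.3), and let $N\to\infty$, $h\to0$ and $\delta\to0$, in this order.

For the lower bound, consider a subsequence along which $N^\alpha e^2(Y,\xi_N)$ has a limit in $[0,\infty]$ and the empirical measures converge. Let $p$ be the density of the absolutely continuous part of their limit. Take $n=N$, and enlarge $\xi'$ to exactly $C_3N$ points by repeating the point $1$. Along a further subsequence, the empirical measures of $\xi_N\cup\xi'$ converge, and the absolutely continuous part of the limit has density $p/(1+C_3)$ on $(h,1-h)$. By Lemma 4 and the homogeneity of $S$ and $Q_\alpha$,

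$$\liminf\frac{e^2(\psi_h,\xi_N\cup\xi')}{S(N)}\ge\int_0^1\psi_h^2\,Q_\alpha(1/p)\,dt.$$

Now use $e(Y,\xi_N)\ge e(Y,\xi_N\cup\xi')$ and (4.3), and let $h\to0$. This gives (3.3) for $e^2(Y,\xi_N)$. Since $|\psi|^{1/(H+1)}$ is integrable, Hölder's inequality completes the proof as in (3.14). $\square$

### 4.3. Stationary errors with long and short memory

The Matérn spectral density $S(\omega)=(\kappa^2+\omega^2)^{-\alpha/2}$ satisfies (C1) and (C2) for every $\alpha>1$. The optimal density for predicting $\int\psi\varepsilon\,dt$ is proportional to $|\psi|^{2/(\alpha+1)}$, whatever the range parameter $\kappa$.

For a comparison with long-range dependence, consider the Cauchy correlation function

$$\rho(t)=(1+|t|^\beta)^{-\gamma/\beta},\qquad0<\beta<2,\quad\gamma>0.$$

It is completely monotone in $t^2$ and vanishes at infinity. Its spectral density is therefore a mixture of Gaussians, positive and decreasing on $(0,\infty)$. We have $1-\rho(t)\sim(\gamma/\beta)|t|^\beta$ as $t\to0$. The Tauberian theorem for characteristic functions and the monotone density theorem (Bingham, Goldie and Teugels (1987), Theorems 8.1.10 and 1.7.2) give

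$$S(\omega)\sim(2\gamma/\beta)\,c_{\beta/2}\,\omega^{-1-\beta}.$$

By Theorem 2, the minimal prediction error is asymptotic to

$$-\frac{2\gamma}\beta\,\zeta(-\beta)\Big(\int_0^1|\psi|^{2/(\beta+2)}\,dt\Big)^{\beta+2}N^{-1-\beta}.$$

The optimal density is thus the same under long-range dependence ($\gamma\le1$) and short-range dependence ($\gamma>1$).

### 4.4. Exact optimal designs on the circle

Consider the location model on $\mathbb T$ with error covariance $\sum_k\lambda(k)e^{2\pi ik(t-u)}$, where $\lambda$ is as in Theorem 1 and $\lambda(0)<\infty$. Theorem 1 shows that the equally spaced design is optimal for the BLUE for every sample size $n$, and that it is the only optimal design up to rotation. This covers the periodic Matérn model of any smoothness.

Finally, let $s>1/2$, and let $W_2^s$ be the class of continuous periodic functions with $\sum_{k\neq0}|2\pi k|^{2s}|\hat g(k)|^2\le1$. This class contains all constants, so a quadrature formula has finite worst-case error only if its weights sum to one. The squared error is then the left side in Theorem 1 with $\lambda(k)=|2\pi k|^{-2s}$. Therefore

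$$\min_{x_i\in\mathbb T,\;w_i\in\mathbb R}\;\sup_{g\in W_2^s}\Big|\int_{\mathbb T}g\,dx-\sum_{i=1}^nw_ig(x_i)\Big|=\frac{\sqrt{2\zeta(2s)}}{(2\pi n)^s},$$

and the minimum is attained only by the rectangle rule and its translates. This solves the Kolmogorov–Nikol'skii problem of the best quadrature formula in $W_2^s$ for all real orders $s>1/2$.

## References

Bandoni, E., Robert, C. and Stoehr, J. (2026). Rate-optimal randomised kernel quadrature. arXiv:2605.18134.

Benhenni, K. (1998). Approximating integrals of stochastic processes: Extensions. *J. Appl. Probab.* **35** 843–855.

Benhenni, K. and Cambanis, S. (1992). Sampling designs for estimating integrals of stochastic processes. *Ann. Statist.* **20** 161–194.

Bickel, P.J. and Herzberg, A.M. (1979). Robustness of design against autocorrelation in time I. *Ann. Statist.* **7** 77–95.

Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation*. Cambridge: Cambridge Univ. Press.

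Cohn, H. and Kumar, A. (2007). Universally optimal distribution of points on spheres. *J. Amer. Math. Soc.* **20** 99–148.

Dette, H., Leonenko, N., Pepelyshev, A. and Zhigljavsky, A. (2009). Asymptotic optimal designs under long-range dependence error structure. *Bernoulli* **15** 1036–1056.

Eubank, R.L., Smith, P.L. and Smith, P.W. (1982). A note on optimal and asymptotically optimal designs for certain time series models. *Ann. Statist.* **10** 1295–1301.

Istas, J. and Laredo, C. (1997). Estimating functionals of a stochastic process. *Adv. in Appl. Probab.* **29** 249–270.

Krieg, D. and Vybíral, J. (2023). New lower bounds for the integration of periodic functions. arXiv:2302.02639.

Mairhuber, J.C., Schoenberg, I.J. and Williamson, R.E. (1959). On variation diminishing transformations on the circle. *Rend. Circ. Mat. Palermo* **8** 241–270.

Motornyi, V.P. (1973). On the best quadrature formula of the form $\sum_{k=1}^np_kf(x_k)$ for some classes of periodic differentiable functions. *Dokl. Akad. Nauk SSSR* **211** 1060–1062.

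Neuenkirch, A. (2008). Optimal pointwise approximation of stochastic differential equations driven by fractional Brownian motion. *Stochastic Process. Appl.* **118** 2294–2333.

Nguyen Thi Thieu Hoa (1986). Best quadrature formulas and methods of reconstructing functions defined by variation diminishing kernels. *Mat. Sb.* **130(172)** 105–119.

Norros, I., Valkeila, E. and Virtamo, J. (1999). An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. *Bernoulli* **5** 571–587.

Ritter, K. (1996). Asymptotic optimality of regular sequence designs. *Ann. Statist.* **24** 2081–2096.

Ritter, K. (2000). *Average-Case Analysis of Numerical Problems*. Lecture Notes in Math. **1733**. Berlin: Springer.

Sacks, J. and Ylvisaker, D. (1966). Designs for regression problems with correlated errors. *Ann. Math. Statist.* **37** 66–89.

Sacks, J. and Ylvisaker, D. (1968). Designs for regression problems with correlated errors; many parameters. *Ann. Math. Statist.* **39** 49–69.

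Sacks, J. and Ylvisaker, D. (1970). Statistical designs and integral approximation. In *Proc. Twelfth Biennial Sem. Canad. Math. Congress* 115–136.

Stein, M.L. (1995). Predicting integrals of stochastic processes. *Ann. Appl. Probab.* **5** 158–170.

Sturm, C. (1836). Mémoire sur une classe d'équations à différences partielles. *J. Math. Pures Appl.* **1** 373–444.

Zhensykbaev, A.A. (1981). Monosplines of minimal norm and the best quadrature formulae. *Russian Math. Surveys* **36**(4) 121–180.
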